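\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\noindent
{\large\bf A direct proof of Aprodu's vanishing theorem for syzygies of curves}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction, main results}

The length of the linear strand in the minimal resolution of a curve is
closely tied to the pencils that the curve carries. Green and Lazarsfeld
\cite{GL} measured this length by the following condition (the notation is
recalled in Section 1).

\head{Definition.} (Green--Lazarsfeld)
Let $k\geq 0$. A line bundle $L$ on a smooth complex projective curve $X$
{\em has the property} $(M_k)$ if $K_{p,1}(X,L)$ vanishes whenever
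$p\geq h^0L-k-1$.

\bigskip

The main theorem of Aprodu's paper \cite{Ap1} says that $(M_k)$ passes from a
nonspecial, globally generated line bundle $L_0$ to all the bundles $L_0+D$
with $D$ effective. It reduced the gonality conjecture, for a given curve, to
a vanishing for one line bundle. That conjecture has since been proved by Ein
and Lazarsfeld \cite{EL}, and with the optimal degree bound by Niu and Park
\cite{NP}. Aprodu's theorem, in contrast with these results, does not ask for
the degree to be large.

This note gives a short proof of the theorem, starting from the definition of
Koszul cohomology and quoting no result about syzygies. The proof uses neither
nonspeciality nor global generation, so we leave both out of the statement.

\head{Theorem 1.}
{\em Let $L_0$ be any line bundle on a smooth complex projective curve $X$ of
genus $g$. Assume that $L_0$ has the property $(M_k)$, where
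$0\leq k\leq h^0L_0-2$. Then so does $L_0+D$, for every effective divisor $D$,
and so does every line bundle of degree at least $\deg(L_0)+g$.}

\bigskip

The inequality $k\leq h^0L_0-2$ only says that the indices $p$ occurring in
$(M_k)$ are positive. It is tacit in \cite{Ap1}: positivity of $p$ is assumed
in the proof of (4.1) there, and is written out when the theorem is restated
in \cite{Ap2}, Theorem 2.1. Without it the statement is false, even for
nonspecial, globally generated bundles (see (3.1)).

The canonical bundle, which is the object of a separate theorem in \cite{Ap1}
(Theorem 3), becomes the particular case $L_0=K_X$:

\head{Corollary 2.}
{\em If $K_X$ has the property $(M_k)$, where $0\leq k\leq g-2$, then so does
$K_X+D$, for every effective divisor $D$.}

\bigskip

We obtain Theorem 1 one Koszul group at a time, in the following form. For
nonspecial $L_0$ one has $e=\deg(D)$, and this is the version recorded in
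\cite{Ap2}.

\head{Theorem 3.}
{\em Let $L_0$ be any line bundle on $X$, let $D$ be an effective divisor, and
set $e=h^0(L_0+D)-h^0L_0$. If $p\geq 1$ and $K_{p,1}(X,L_0)=0$, then
$K_{p+e,1}(X,L_0+D)=0$.}

\bigskip

The proof in \cite{Ap1} has three stages. Following Ehbauer \cite{Ehb}, one
projects a syzygy of $L=L_0+x$ from a point $y$ of the curve, and shows that
the result is a syzygy of $L-y$. One then proves, with a spectral sequence,
that a nonzero syzygy has nonzero projection when $y$ is generic. Finally, one
puts the Koszul complexes of the bundles $L-y$ in a family, and returns to
$y=x$ by semicontinuity. The later treatments that we know keep the generic
centre of projection. See \cite{AN} and \cite{Ke}, and also \cite{BSSV}, where
generic inner projections are studied through the
Bernstein--Gelfand--Gelfand correspondence.

Here the point $x$ does not move, and the last two stages disappear. We filter
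$H^0(X,L)$ by the order of vanishing at $x$, and push a Koszul cycle down this
filtration, by adding boundaries, until it is zero. This is a single
computation with the Leibniz rule.

Two ideas in this argument come from earlier work. The closest precedent is
Theorem 5.1 of Castryck, Cools, Demeyer and Lemmens \cite{CCDL}, an analogous
statement for toric surfaces, in which a vertex is removed from a lattice
polygon. They order the monomials by a linear form, and our way of eliminating
the extreme exterior factor of a cycle is modelled on their argument, with
orders of vanishing in the place of the toric grading. Besides, the first step
of our descent contains Ehbauer's lemma (see (2.2)).

Section 1 fixes the notation, Section 2 carries out the descent, and Section 3
deduces the theorems.

\section{Notation, preliminaries}

{\bf Convention.} Curves are smooth, connected and projective over ${\bf C}$.
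Line bundles are written additively.

\head{Notation.}
Let $L$ be a line bundle on a curve $X$, and set $V=H^0(X,L)$ and
$R=\bigoplus_{q\geq 0}H^0(X,qL)$. The Koszul differential on
$\bw{}V\otimes R$ is
$$
d(v_1\wedge\dots\wedge v_n\otimes f)=\sum_{i=1}^n(-1)^{i-1}
v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_n\otimes v_if .
$$
By definition (cf. \cite{Gr}), $K_{p,1}(X,L)$ is the space of cycles modulo
boundaries in the middle of
$$
\bw{p+1}V\stackrel{d}{\longrightarrow}\bw{p}V\otimes V
\stackrel{d}{\longrightarrow}\bw{p-1}V\otimes H^0(X,2L).
$$
For $s\in V$ and $\xi\in\bw{}V\otimes R$, we write $s\wedge\xi$ for the product
by $s$ in the first factor, and $s\cdot\xi$ for the product by $s$ in the
second. The formula for $d$ gives the Leibniz rule
\begin{equation}
d(s\wedge\xi)=s\cdot\xi-s\wedge d\xi .\tag{$*$}
\end{equation}

\head{(1.1) Remark.}
Let $x\in X$. The inclusions $W=H^0(X,L-x)\subset V$ and
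$H^0(X,2L-2x)\subset H^0(X,2L)$ are compatible with products of sections.
Hence, with the same differential $d$,
$$
K_{p,1}(X,L-x)=\{\beta\in\bw{p}W\otimes W:\ d\beta=0\}\,\big/\,d\bw{p+1}W .
$$
In particular, $K_{p,1}(X,L-x)=K_{p,1}(X,L)$ if $W=V$.

\head{(1.2) Remark.}
{\em Let $U\subset V$ be a subspace, $p\geq 1$, and $\omega\in\bw{p+1}V$. If
$d\omega\in\bw{p}U\otimes V$, then $\omega\in\bw{p+1}U$.}

Indeed, extend a basis of $U$ to a basis $(e_i)$ of $V$, and write
$\omega=\sum c_Ie_I$ in the corresponding basis of $\bw{p+1}V$. Suppose that
$I$ contains an index $i$ with $e_i\notin U$. Since $|I|\geq 2$, there is a
$j\in I$ other than $i$. The coefficient of $e_{I\setminus\{j\}}\otimes e_j$
in $d\omega$ is $\pm c_I$, and it is zero because $i\in I\setminus\{j\}$.

\section{Syzygies and orders of vanishing}

The whole proof lies in the next statement.

\head{(2.1) Lemma.}
{\em Let $L$ be a line bundle on a curve $X$, let $x\in X$, and let $p\geq 1$.
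If $K_{p,1}(X,L-x)=0$, then $K_{p+1,1}(X,L)=0$.}

\pf
For $m\geq 0$, let $V_m\subset V=H^0(X,L)$ be the space of sections vanishing
to order at least $m$ at $x$. Then $V_0=V$, and $V_m=0$ for large $m$. It is
therefore enough to show that any cycle $\alpha\in\bw{p+1}V_m\otimes V$ can be
moved into $\bw{p+1}V_{m+1}\otimes V$ by adding a boundary.

Set $U=V_{m+1}$. We may assume $U\neq V_m$, so that $V_m={\bf C}s\oplus U$,
where $s$ vanishes to order exactly $m$ at $x$. Write
$$
\alpha=s\wedge\beta+\gamma,\qquad
\beta\in\bw{p}U\otimes V,\quad \gamma\in\bw{p+1}U\otimes V .
$$
By $(*)$, we have $0=d\alpha=(s\cdot\beta+d\gamma)-s\wedge d\beta$. Both
$s\cdot\beta+d\gamma$ and $d\beta$ belong to $\bw{}U\otimes R$, and
$s\notin U$. Hence
$$
d\beta=0\qquad\mbox{and}\qquad s\cdot\beta=-d\gamma .
$$

Expand the second equality in a basis of $\bw{p}U$. Each coefficient of
$d\gamma$ is a sum of products $uv$ with $u\in U$ and $v\in V$, so it vanishes
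to order at least $m+1$ at $x$. As $s$ vanishes only to order $m$, every
coefficient of $\beta$ vanishes at $x$. Since also $U\subset V_1$, the cycle
$\beta$ lies in $\bw{p}V_1\otimes V_1$.

The hypothesis and (1.1) now give $\beta=d\omega$ for some
$\omega\in\bw{p+1}V_1$, and (1.2) shows that $\omega\in\bw{p+1}U$. Using $(*)$
again, we find
$$
\alpha+d(s\wedge\omega)
=s\wedge\beta+\gamma+\omega\otimes s-s\wedge\beta
=\gamma+\omega\otimes s\ \in\ \bw{p+1}U\otimes V,
$$
as required.\eop

\head{(2.2) Remark.}
When $m=0$, the cycle $\beta$ is the projection of $\alpha$ from $x$, and the
fact that it is a cycle for $L-x$ is Ehbauer's lemma (\cite{Ehb}; see also
\cite{Ap1}, (3.1) and (3.2)). A nonzero syzygy may project to zero from the
given point, which is why \cite{Ap1} passes to a generic one. The proof above
shows that, in this event, a nonzero syzygy of the same bundle $L-x$ appears
at a higher order $m$.

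\section{Proofs of main results}

{\bf Proof of Theorem 3.}
The integer $e$ is nonnegative, and it is additive when the points of $D$ are
added one after another. We may thus assume that $D$ is a single point $x$.
Then either $e=0$, and (1.1) applies to $L=L_0+x$, or $e=1$, and (2.1)
applies.\eop

\head{Proof of Theorem 1.}
Let $e=h^0(L_0+D)-h^0L_0$, and let $n\geq h^0(L_0+D)-k-1$. Then
$$
n-e\geq h^0L_0-k-1\geq 1 .
$$
The property $(M_k)$ for $L_0$ gives $K_{n-e,1}(X,L_0)=0$, and Theorem 3 gives
$K_{n,1}(X,L_0+D)=0$. So $L_0+D$ has the property $(M_k)$.

If $\deg(L)\geq\deg(L_0)+g$, then $h^0(L-L_0)\geq 1$ by Riemann--Roch. Hence
$L\cong L_0+D$ for some effective $D$, and the first part applies.\eop

\head{(3.1) Remark.}
The bound $k\leq h^0L_0-2$ follows from $(M_k)$ as soon as
$K_{1,1}(X,L_0)\neq 0$, that is, as soon as the image of $X$ under $|L_0|$
lies on a quadric. In general it cannot be omitted. Let $X$ be elliptic and
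$\deg(L_0)=3$, so that $L_0$ is nonspecial and globally generated. Its section
ring is the coordinate ring of a plane cubic, hence all the groups
$K_{p,1}(X,L_0)$ vanish, and $L_0$ formally has the property $(M_2)$. However,
$L_0+x$ embeds $X$ in ${\bf P}^3$ as the intersection of two quadrics. Thus
$K_{1,1}(X,L_0+x)\neq 0$, and $(M_2)$ fails for $L_0+x$.

\end{document}
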